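# A short proof that spacelike Zoll cylinders are conformal to covers of de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mounoud and Suhr proved that a spacelike Zoll cylinder with a Killing field is $C^0$-conformal to a finite cover of de Sitter space. We derive this from the first variation formula and Green's theorem, and without assuming a Killing field. We also obtain their three families of examples from one computation, and give a spacelike Zoll metric with a Killing field that is not $C^1$-conformal to any cover of de Sitter space.

## 1. Introduction

All metrics are smooth. A Lorentzian surface is *spacelike Zoll* if its spacelike geodesics are all simple, closed and of the same length $L$. The model is the $k$-fold cover of de Sitter space,
$$dS_k=\{U<V<U+2\pi\}\big/\,\mathbb Z(2\pi k,2\pi k),\qquad g=\frac{dU\,dV}{\sin^2\frac{V-U}{2}}.$$
Two surfaces are *$C^r$-conformal* if a $C^r$ diffeomorphism (a homeomorphism when $r=0$) carries the null geodesics of one onto those of the other.

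**Known results.** Boucetta [Bo] constructed spacelike Zoll cylinders of revolution. Mounoud and Suhr [MS] constructed elliptic, parabolic and hyperbolic families. Mounoud [M] later related the elliptic family projectively to Riemannian Tannery surfaces.

The main general theorem of [MS] is Theorem 4.2 (numbering follows the arXiv version). It is Theorem A below, under the extra hypothesis that there is a nontrivial Killing field. Its proof classifies the dynamics of Killing fields and builds an atlas for each type. It then extends the field to the conformal boundary, excludes null boundary segments using maximizing geodesics, and estimates the lengths of geodesics running along the boundary. I know of no other proof.

**What is new.**

> **Theorem A.** Let $(C,g)$ be any spacelike Zoll cylinder. Any two distinct spacelike geodesics meet in the same number $2k>0$ of points, and $(C,g)$ is $C^0$-conformal to $dS_k$. If it has a nontrivial periodic Killing field, it is $C^\infty$-conformal to $dS_k$.

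Sections 2 and 3 are the complete proof. One estimate, Lemma 2, replaces all the steps listed above. I keep three ideas from [MS]: the connectedness arguments of Lemma 1, null coordinates, and the linearization of the "ping-pong" map. No result of [MS] is assumed.

Sections 4 and 5 are not needed for Theorem A. They give short proofs of the other four theorems of [MS], which concern the three families and an example that is not $C^2$-conformal to any $dS_k$. Section 5 also proves the conjecture, from the introduction of [MS], that $C^1$-conformality can fail in the presence of a Killing field.

## 2. Null coordinates

Let $(C,g)$ be a spacelike Zoll cylinder. A spacelike geodesic cannot bound a disc, since a timelike vector field on the disc would be nowhere zero and transverse to the boundary. So it generates $\pi_1(C)$ and separates $C$. Its two sides distinguish the two time cones along it, so $C$ is time-orientable.

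As $C$ is also orientable, it has two globally defined null foliations. We call their leaves *null lines*. The unit spacelike vectors form two components, and we fix one of them, $E\cong C\times\mathbb R$. In Sections 2 and 3, *geodesic* means a geodesic with velocity in $E$.

**Lemma 1.** *(a) Each null line is properly embedded and meets each geodesic exactly once.*

*(b) There is $k\ge1$ such that any two distinct geodesics meet in exactly $2k$ points.*

*Proof.* (a) A future-directed null line crosses a given geodesic always from the same side, hence at most once. Every point has a flow box whose plaques all meet one geodesic. A null line has at most one plaque in such a box, so it is properly embedded.

Consider the vectors of $E$ whose geodesic meets a given null line. This set is nonempty. It is open by transversality. It is closed because the null line is a closed set and all geodesics have period $L$. So it is all of $E$.

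(b) Distinct geodesics meet transversally. The number of intersections with a fixed geodesic $\gamma$ is therefore locally constant on $E\setminus\dot\gamma$. This is a connected 3-manifold minus a circle, so the number is constant. By symmetry it does not depend on $\gamma$. It is positive because some geodesics meet, and even because $\gamma$ separates. ∎

Fix a geodesic $\Gamma$. Its preimage $\Delta$ in the universal cover is a single line, which we parametrize by arc length. For a point $q$ of the cover, let $u(q)$ and $v(q)$ be the parameters at which the two null lines through $q$ meet $\Delta$.

The map $(u,v)$ is a local diffeomorphism. It is injective, because each level set of $u$ is one null line and $v$ is strictly monotone along it. So the universal cover is an open set $D\subset\mathbb R^2$ with the following properties:

* $\Delta$ is the diagonal, and the deck group is generated by the translation $(L,L)$.
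* $D$ meets each horizontal or vertical line in an interval, and these intervals are the null lines.
* $g=\Omega\,du\,dv$ with $\Omega=1$ on $\Delta$, and $\dot u,\dot v>0$ along geodesics.

A lifted geodesic other than $\Delta$ crosses $\Delta$ at parameters $\dots<a_0<a_1<\dots$, with
$$a_{j+2k}=a_j+L. \tag{1}$$
The pieces between consecutive crossings are its *arches*. They have length less than $L$ and lie alternately above and below $\Delta$.

The *steepness* of a geodesic $\gamma$ at a point of $\Delta$ is
$$c=g(\dot\gamma,\dot\Delta)=\tfrac12(\dot u+\dot v)\ge1.$$
Since $\dot u\dot v=1$ there, the steepness and the sense of crossing determine the velocity. As $c\to\infty$, the direction becomes vertical for upward crossings and horizontal for downward ones.

For $M\ge1$, consider the geodesics that meet $\Gamma$ somewhere with steepness at most $M$. Their velocity vectors form a compact subset of $E$, obtained by flowing a compact set for time $L$. This has two consequences:

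* The union $B_M\subset C$ of these geodesics is compact.
* If, in a sequence of geodesics, the steepness at one crossing tends to infinity, then so does the steepness at all crossings. We call such a sequence *escaping*.

## 3. Proof of Theorem A

The key fact is that the geodesics through a distant point all reach $\Delta$ at nearly the same place.

**Lemma 2.** *Let $q\in D$ project to a point outside $B_M$, and let $q$ lie on an upper arch with ends $a<b$. Then*
$$|a-u(q)|\le L/M,\qquad |b-v(q)|\le L/M.$$

*Proof.* Parametrize the geodesics leaving $q$ by $\lambda\in\mathbb R$. Suppose the geodesic $\lambda$ first meets $\Delta$ at $b(\lambda)$, with steepness $c(\lambda)$, after length $\ell(\lambda)$. These functions are smooth by transversality, and $c>M$ and $0<\ell<L$. The first variation formula gives
$$d\ell=c\,db .$$
The plane curve $\lambda\mapsto(b(\lambda),c(\lambda))$ is injective, because $b$ and $c$ determine a geodesic arriving from above.

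Let $b_0<b_1$ be two values of $b(\lambda)$. Choose a subarc of this curve that runs from $b=b_0$ to $b=b_1$ and otherwise lies in $b_0<b<b_1$. Close it up with two vertical segments and a segment of the line $c=M$. The result is a clockwise Jordan curve. By Green's theorem, $\int(c-M)\,db$ over the subarc is the enclosed area, so it is nonnegative. Hence
$$M(b_1-b_0)\le\int c\,db=\int d\ell<L .$$
So all values of $b(\lambda)$ lie within $L/M$ of each other.

The horizontal null line through $q$ meets $\Delta$ transversally at $v(q)$. Therefore $b(\lambda)\to v(q)$ as the initial direction becomes horizontal. This proves the second inequality. The first follows by running the geodesics backwards. ∎

**Lemma 3.** *Suppose that upper arches of an escaping sequence have ends $a_n\to a$ and $b_n\to b$, where $a_n<b_n$. Then the null ray going up from $(a,a)$ and the null ray going left from $(b,b)$ both end at the point $(a,b)\in\partial D$.*

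*Proof.* The initial directions of the arches become vertical. By continuous dependence on initial conditions, each point $q=(a,v)$ of the first ray is a limit of points $q_n$ of the arches.

Fix $M$. By Lemma 1(a), every $q$ far enough along the ray projects outside the compact set $B_M$. So does $q_n$ for large $n$, and Lemma 2 gives $|b-v|\le L/M$. Thus $v\to b$ along the ray. The second ray is treated in the same way, starting from the other end of the arches. ∎

Both lemmas hold for lower arches, with $u$ and $v$ exchanged.

**The boundary of $D$.** Define $F(s),G(s)\in(s,\infty]$ as follows. The ray going up from $(s,s)$ ends at $(s,F(s))$, and the ray going right ends at $(G(s),s)$. Then
$$D=\{v<F(u),\ u<G(v)\}.$$
Both functions commute with translation by $L$. If $u<u'<v$ and $(u,v)\in D$, then $(u',v)\in D$. So $F$ is nondecreasing, and likewise $G$.

For a pair $(a,b)$ as in Lemma 3, that lemma says that $b=F(a)$ and that $b$ determines $a$. Every real number occurs as such an $a$, and also as such a $b$. Indeed, take steeper and steeper geodesics through that point of $\Delta$ and pass to a subsequence, using $0<b_n-a_n<L$. Hence $F$ is finite and bijective, so it is an increasing homeomorphism of $\mathbb R$. The same holds for $G$.

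Now take an escaping sequence crossing $\Delta$ upwards at $s$. Pass to a subsequence along which the next $2k$ crossings converge. By Lemma 3 their limits are $F(s),\,GF(s),\,FGF(s),\dots$. So (1) shows that the ping-pong map $P=G\circ F$ satisfies
$$P^k(s)=s+L .$$

**The conformal map.** Put
$$H=\frac{2\pi}{L}\left(\mathrm{id}+P+\dots+P^{k-1}\right).$$
This is an increasing homeomorphism with $H\circ P=H+2\pi$ and $H(s+L)=H(s)+2\pi k$. The map
$$(U,V)=\bigl(H(u),\,H(G(v))\bigr) \tag{2}$$
sends $D=\{u<G(v)<P(u)\}$ onto $\{U<V<U+2\pi\}$. It preserves horizontal and vertical lines, and it conjugates the translation $(L,L)$ to $(2\pi k,2\pi k)$. It therefore descends to a conformal homeomorphism $C\to dS_k$.

**Periodic Killing fields.** The flow of a nontrivial periodic Killing field lifts to $D$ and preserves both null foliations. So it has the form $(A_t(u),A'_t(v))$ for smooth flows $A,A'$ on $\mathbb R$. It preserves $D$, so $F\circ A_t=A'_t\circ F$.

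After one period the lifted flow is a translation $(nL,nL)$. Here $n\neq0$, because a periodic flow on $\mathbb R$ is trivial. Thus $A$ and $A'$ have no fixed points, and their orbit maps are diffeomorphisms of $\mathbb R$. The identity $F(A_t(0))=A'_t(F(0))$ shows that $F$ is a smooth diffeomorphism. The same holds for $G$, hence for $H$ and for the map (2). This proves Theorem A. ∎

**Remark 4.** Conversely, if $C$ is $C^r$-conformal to a finite cover of de Sitter space, then $F$ is a $C^r$ diffeomorphism. Indeed, up to a symmetry of the model, the lifted map is $(U(u),V(v))$ with $U,V$ increasing $C^r$ diffeomorphisms, and $V\circ F=U+2\pi$.

## 4. The three families

The families are those of [MS]. The method is the classical one for Zoll surfaces of revolution [Be, Ch. 4], arranged so that one nonsingular integral covers all three cases.

Fix $\varepsilon\in\{1,0,-1\}$ and put $\alpha=y^2+\varepsilon$. A *chart* is $\mathbb R^2$ with a metric
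$$g=\alpha\,dx^2+2\,dx\,dy+f(y)\,dy^2,\qquad \rho:=\sqrt{1-\alpha f}>0.$$
Put $\kappa=\rho-1$ and $h=\kappa/\alpha=-f/(1+\rho)$, which is smooth. For $\varepsilon=1,0,-1$ respectively, put
$$\theta=x+\arctan y,\qquad \theta=x-\frac1y,\qquad \theta=x+\frac12\log\left|\frac{y-1}{y+1}\right|.$$
Where $\alpha\ne0$ we have $g=\alpha\,d\theta^2-\rho^2dy^2/\alpha$. The curvature is $\rho^{-1}(y/\rho)'$.

For $\varepsilon\le0$, a *chain with twist $\tau$* consists of charts $U_i$, $i\in\mathbb Z/2k$, glued as follows. The chart $U_i$ is glued to $U_{i+1}$ along the half-plane
$$W_i=\{\alpha>0,\ (-1)^iy>0\}$$
by $(\theta,y)\mapsto(-\theta,y)$. The one exception is the gluing $U_{2k-1}\to U_0$, which is $(\theta,y)\mapsto(\tau-\theta,y)$. The fields $\pm\partial_x$ fit together to a Killing field $K$.

* A *parabolic cylinder* is one chain with $\varepsilon=0$.
* A *hyperbolic cylinder* consists of two chains $(U_i)$ and $(U'_i)$ with $\varepsilon=-1$ and twists $\tau$ and $-\tau$, together with $2k$ zeros of $K$. The charts $U_i$ and $U_i'$ are glued along the strip $|y|<1$ by $(\theta,y)\mapsto(-\theta,y)$. The four quadrants at the $i$-th zero are $W_i$, $W_i'$ and the strips numbered $i$ and $i+1$.

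These are the atlases of [MS, Definitions 5.1 and 7.1]. I have rewritten the index conventions of the latter so that exactly four charts close up around each zero, as they must.

> **Theorem B** ([MS, Theorems 5.6, 7.5, 6.1]).
>
> 1. A parabolic cylinder is spacelike Zoll if and only if $\tau=0$ and $\sum_i\kappa_i$ is odd.
> 2. A hyperbolic cylinder is spacelike Zoll if $\tau=0$ and the sum of the functions $\kappa$ over each chain is odd. Conversely, if it is spacelike Zoll and analytic in its charts, then $\tau=0$ and all charts have the same odd $\kappa$.
> 3. A cylinder with a nontrivial periodic Killing field and all spacelike geodesics closed is the quotient of a chart with $\varepsilon=1$ by a translation $x\mapsto x+\tau$. Such a quotient has all spacelike geodesics closed if and only if $\rho-m$ is odd for some constant $m$ with $2\pi m\in\mathbb Q\tau$. A Möbius strip satisfying the same hypotheses has constant curvature.

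In [MS] the sums are written using only every other chart. This is equivalent, since glued charts have the same $\kappa$ on their overlap. The further conditions listed there hold automatically for these atlases.

### The common computation

Write
$$I\psi(R)=\int_{-\pi/2}^{\pi/2}\psi(R\sin\phi)\,d\phi .$$
Then $I\psi=0$ on $(0,\infty)$ if and only if $\psi$ is odd (Abel). Indeed, Archimedes' theorem on the area of spherical zones gives
$$\int_{-\pi/2}^{\pi/2}I\psi(R\cos\beta)\cos\beta\,d\beta=\frac{\pi}{R}\int_{-R}^R\psi(t)\,dt .$$

For $R,p>0$ with $p^2=R^2+\varepsilon$, a *passage* is a curve
$$y=R\sin\phi,\qquad \frac{dx}{d\phi}=\frac1{p+R\cos\phi}+p\,h(y),\qquad |\phi|\le\frac\pi2 .$$
Since $\alpha=p^2-R^2\cos^2\phi$, its velocity $w$ satisfies $g(w,\partial_x)=p\rho$. The identity
$$\alpha\,g(w,w)=g(w,\partial_x)^2-\rho^2\,dy(w)^2 \tag{3}$$
then gives $g(w,w)=\rho^2$. At unit speed, a passage thus has constant momentum $g(\dot\gamma,\partial_x)=p$. Its acceleration is orthogonal to $\dot\gamma$ and to the Killing field $\partial_x$, so it is a geodesic. It is tangent to $\partial_x$ at both ends.

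In the three cases, $\int_{-\pi/2}^{\pi/2} d\phi/(p+R\cos\phi)$ equals $\pi-2\arctan R$, $2/R$ and $\log\frac{R+1}{R-1}$. So the length of a passage and the difference of $\theta$ between its ends are
$$\text{length}=\pi+I\kappa(R),\qquad \theta_{\rm end}-\theta_{\rm start}=p\,Ih(R)+\begin{cases}\pi&\text{if }\varepsilon=1,\\0&\text{if }\varepsilon\le0.\end{cases}\tag{4}$$

### Proof of parts 1 and 2

Take a spacelike geodesic not orthogonal to $K$, and a point on it where $\alpha\ne0$. This point lies in two charts, in which the momenta are opposite. In one of them the momentum times $\dot y$ is nonnegative. By (3), the geodesic is tangent to a passage there.

The gluings reverse $\partial_x$. So the geodesic consists of passages in the successive charts of one chain, run alternately forwards and backwards. By (4), after $2k$ passages it returns to its initial position and velocity, translated along $K$ by
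$$S(R)=\tau+p\,I\Bigl(\sum h_i\Bigr)(R),$$
where $\tau$ is the twist of that chain. It is closed if and only if $S(R)=0$, and its length is then $2k\pi+I(\sum\kappa_i)(R)$.

In that case it is also simple. It meets each $W_i$ in one arc, on which $\theta$ is monotone. It meets each $U_i\cap\{\alpha\le0\}$ in one point or in one arc on which $y$ is monotone.

So if $\tau=0$ and the sums are odd, all these geodesics are simple and closed, of length $2k\pi$. In the parabolic case there are no others, since $K$ is nowhere timelike or zero. Conversely, if $S\equiv0$ in that case, letting $R\to0$ gives $\tau=0$, and then $\sum h_i$ is odd. This proves part 1.

In the hyperbolic case the geodesics orthogonal to $K$ remain. In each strip they are the curves $\theta=\text{const}$, which the flow of $K$ permutes transitively. They include all spacelike geodesics through the zeros. So each of them crosses the $i$-th strip from zero to zero, in length $\pi+I\kappa_i(1)$, and continues into the next strip. It is therefore complete, and in length $2k\pi$ it visits each strip and each zero once. As a limit of $2k\pi$-periodic geodesics, it is $2k\pi$-periodic. So it too is simple and closed, of length $2k\pi$.

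For the analytic converse, all charts have the same $h$ by analytic continuation. So $\tau+2kp\,Ih(R)=0$ for $R>1$. Letting $R\to1$ gives $\tau=0$. The analytic function $Ih$ then vanishes identically, so $h$ is odd. ∎

### Proof of part 3

*Normal form.* The periodic Killing field $K$ has no zero, since a one-parameter group of boosts is not periodic. An orientation-preserving isometry fixing a nonzero tangent vector is the identity. So $K$ generates a free circle action, with period $\tau$ say. The orbit space is an interval, with a coordinate $z$ given by $dz=\iota_K\mathrm{vol}$.

Put $\alpha(z)=g(K,K)$. A unit spacelike geodesic of momentum $p$ satisfies
$$\dot z^2+\alpha(z)=p^2 .$$
Along a null orbit we would have $dz=\pm g(K,\cdot)$ with a fixed sign. A spacelike geodesic could then cross that orbit in only one direction, and so could not close. Hence $\alpha$ has no zeros. At a maximum of $z$ on a geodesic we have $\alpha=p^2$, so $\alpha>0$ everywhere.

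Thus $g=\alpha\,d\theta^2-dz^2/\alpha$ with $\theta\in\mathbb R/\tau\mathbb Z$. The geodesic equations are $\ddot z=-\alpha'/2$ and $\dot\theta=p/\alpha$, and all solutions $z(t)$ are periodic.

Every critical point $z_0$ of $\alpha$ is a global minimum. Otherwise pick $z_1$ with $\alpha(z_1)<\alpha(z_0)$. The solution leaving $z_1$ towards $z_0$ with $p^2=\max_{[z_0,z_1]}\alpha$ would tend to a critical point and never return. Since solutions turn back for every $p$, it follows that the minima form a compact interval, and that $\alpha$ increases to $\infty$ on both sides of it.

The increment of $\theta$ over one oscillation is continuous in $p$ and lies in $\mathbb Q\tau$, so it is constant. Since $\dot\theta\ge1/p$, small oscillations have bounded periods. Sturm comparison for the equation $\ddot w=-\frac12\alpha''(z)w$, satisfied by $w=\dot z$, then forces $\alpha''>0$ at some minimum. So the minimum is unique and nondegenerate.

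Rescale $K$ so that $\min\alpha=1$. Then $y=\pm\sqrt{\alpha-1}$ is a smooth coordinate ranging over $\mathbb R$, and we obtain a chart with $\rho=dz/dy$.

*Criterion.* In such a quotient, every spacelike geodesic except the closed one $y=0$ consists of passages and their mirror images. Along a passage $d\theta=p\rho\,d\phi/\alpha$, so the increment per oscillation is $2p\,I(\rho/\alpha)(R)$. All geodesics close if and only if this is a constant $2\pi m\in\mathbb Q\tau$. By (4) with $\rho=1$, we have $p\,I(1/\alpha)=\pi$. The condition therefore reads $I((\rho-m)/\alpha)=0$, which says that $\rho-m$ is odd.

*Möbius strips.* The deck involution of the orientation cover preserves $K$ and reverses $dz$, so it sends $y$ to $-y$. Then $\rho$ is even, hence equal to $m$, and the curvature is $1/m^2$. ∎

## 5. Theorem A is sharp

> **Theorem C.**
>
> 1. ([MS, Theorem 5.11; cf. Corollary 5.10].) Some parabolic spacelike Zoll cylinder is not $C^2$-conformal to any $dS_k$, and its conformal boundary is not $C^2$. It double covers a Möbius strip of nonconstant curvature whose spacelike geodesics are all closed.
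> 2. Some hyperbolic spacelike Zoll cylinder is not $C^1$-conformal to any $dS_k$.

*Proof.* For $\tau=0$ and $\kappa=0$, the cylinders of Section 4 are $dS_k$. Explicitly, write $dS_1=\{X^2+Y^2-T^2=1\}$.

* In the parabolic case, $U_0$ is given by $Y+T=y$ and $X=xy-1$.
* In the hyperbolic case, $U_0$ is given by $Y=y$ and $T\pm X=(y\mp1)e^{\pm x}$.

Reflection in $X$ gives the next chart of a chain, and reflection in $T$ gives the second hyperbolic chain.

Parametrize the future boundary of de Sitter space by $(X,Y)/T\to(\sin\varphi,\cos\varphi)$. There $K$ equals $(1+\cos\varphi)\partial_\varphi$ in the parabolic case and $\cos\varphi\,\partial_\varphi$ in the hyperbolic case. Its zeros cut the boundary into arcs, one at the end of each future half-plane $W$.

Fix a smooth $\chi\not\equiv0$ supported in $(2,3)$, with $0\le\chi<1$. Put $\delta=\int_2^3\chi/\alpha\,dy>0$. Deform the metric of $dS_k$ by setting $\kappa=e_W\chi(|y|)$ on each half-plane $W$, with the following coefficients.

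* *Parabolic case, $k=3$.* Take $e=1,-1,0,1,-1,0$ on $W_0,\dots,W_5$. The future half-planes are $W_0,W_2,W_4$.
* *Hyperbolic case, $k=1$.* Take $e=1,-1$ on $W_0,W_1$, and $e=0$ on $W_0',W_1'$. The future half-planes are $W_0,W_1'$.

Both metrics are spacelike Zoll by Theorem B. We compute $F$, taking for $\Gamma$ the equator $T=0$, which lies in the undeformed region.

In de Sitter space the null lines $u=s$ and $v=s$ end at $\varphi=s+\pi/2$ and $\varphi=s-\pi/2$. In $W$, null lines satisfy $d\theta=\pm\rho\,d|y|/\alpha$, so the deformation shifts their limiting value of $\theta$ by $\pm e_W\delta$.

Orient $\theta$ on each boundary arc so that it increases with $\varphi$. Let $\Psi$ be the homeomorphism of the lifted boundary that adds $e_W\delta$ to $\theta$ on the arc of $W$. The deformed lines labelled $u$ and $v$ then end at $\Psi(u+\pi/2)$ and $\Psi^{-1}(v-\pi/2)$. They cross at most once. So they cross if the order of their endpoints is reversed between $\Gamma$ and the boundary, and they do not if it is preserved. Hence
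$$F(u)=\Psi^2(u+\pi/2)+\pi/2 .$$

In both examples an arc with $e=1$ is adjacent to an arc with $e=0$. At their common endpoint, $\Psi^2$ is the identity on one side.

In the hyperbolic case its derivative on the other side is $\exp(\pm2\delta)\neq1$, so $F$ is not $C^1$. In the parabolic case, it is $w\mapsto w/(1-2\delta w)$ on the other side, in the smooth coordinate $w=-\cot(\varphi/2)$. So $F$ is a $C^1$ diffeomorphism that is not $C^2$. The future conformal boundary is the graph of $F$, and Remark 4 gives the claims about conformality.

Finally, in the parabolic example consider the map that sends $U_i$ to $U_{i+3}$ by $(x,y)\mapsto(-x,-y)$. It respects the gluings and is a fixed-point-free involution. It is an isometry because $e_{W_{i+3}}=e_{W_i}$. It reverses orientation because consecutive charts have opposite orientations. The quotient is thus a Möbius strip whose spacelike geodesics are all closed. Its curvature $\rho^{-1}(y/\rho)'$ equals $1$ near $y=0$. If it were constant, integration would give $(y/\rho)^2=y^2$ and so $\rho\equiv1$, which is false. ∎

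## References

[Be] A. L. Besse, *Manifolds all of whose geodesics are closed*, Ergebnisse der Mathematik 93, Springer, 1978.

[Bo] M. Boucetta, *Métriques de Lorentz Zoll sur la surface de de Sitter*, Proyecciones 17 (1998), 13–21.

[M] P. Mounoud, *Projective properties of Lorentzian surfaces*, arXiv:1610.01408.

[MS] P. Mounoud and S. Suhr, *On spacelike Zoll surfaces with symmetries*, J. Differential Geom. 102 (2016), 243–284; arXiv:1402.5377.
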